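\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Minimizers of Infinite Volume]{Causal Variational Principles of Infinite Volume: A Sharp Existence Criterion and Minimizers in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\Tact}{{\mathcal{T}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\dd}{{\mathfrak{d}}}
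\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\Fh}{{\hat{\mathscr{F}}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{abstract}
We prove that a causal variational principle on a second-countable, locally compact Hausdorff space has a non-zero minimizer under variations of finite volume whenever the Lagrangian is separately continuous and satisfies a capacity condition of Wiener type. The Lagrangian need not be bounded, and nothing is assumed about the measure to be constructed. For quasi-metric Lagrangians vanishing at infinity, the condition is also shown to be necessary. We then leave the locally compact setting and prove that the causal action principle on an infinite-dimensional separable Hilbert space has a minimizer of infinite total volume which solves the Euler-Lagrange equations. This holds for every spin dimension and every positive Lagrange parameter of the boundedness constraint.
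\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The physical equations of a causal fermion system are obtained from the causal action principle, in which one varies a measure on a set of operators of a Hilbert space~$\H$ (see~\S\ref{seccap} and the textbook~\cite{cfs}). {\em{Causal variational principles}} retain only the general form of this problem. Given a topological space~$\F$ and a symmetric function~$\L : \F \times \F \to \R_0^+$ (the {\em{Lagrangian}}), one minimizes the {\em{action}}
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
at fixed total volume. If the total volume is infinite, then~$\rho$ is compared with the measures obtained by moving a finite amount of volume. The aim of this paper is to find a sharp condition for the existence of such minimizers on locally compact spaces, and to prove their existence for the causal action principle with~$\dim \H = \infty$.

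We first describe the earlier work. Minimizers of finite total volume were constructed in~\cite{continuum}. The problem of infinite volume and its Euler-Lagrange (EL) equations were formulated in~\cite{noether, jet}. The result closest to ours is due to Finster and Langer~\cite[Theorem~5.9]{FL}. On a $\sigma$-locally compact space, they take a vague limit~$\rho$ of rescaled minimizers on compact sets. They show that~$\rho$ is a minimizer if~$\L$ is continuous, bounded and {\em{decays in entropy}}, and if in addition the limit measure satisfies
\beq \label{condiv}
\sup_{x \in \F} \int_\F \L(x,y)\: d\rho(y) < \infty \:.
\eeq
In~\cite[\S2.1]{FL} this is presented as the first step towards the open problem of existence for~$\dim \H = \infty$. Langer~\cite{langer} extended the method to spaces which are not locally compact. His theorems concern Lagrangians of bounded range or with suitable decay and involve assumptions on the constructed measure, which may be zero. The Lagrangian of the causal action principle, however, grows at infinity. To our knowledge, no non-zero minimizer has been known for it if~$\dim \H = \infty$; for a recent account see~\cite[Section~2]{FF}.

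We obtain the following results.
\begin{itemize}[leftmargin=2em]
\item[(1)] On a $\sigma$-locally compact space, a non-zero minimizer exists if every function~$\L(x,.)$ is continuous and has small tails with respect to capacity (Theorem~\ref{thmwiener}). This {\em{Wiener condition}} replaces decay in entropy. The boundedness of~$\L$ and the assumption~\eqref{condiv} are dropped.
\item[(2)] For quasi-metric Lagrangians vanishing at infinity, the Wiener condition is necessary (Theorem~\ref{thmsharp}). For example, $\L(x,y) = (1+|x-y|)^{-a}$ on~$\R^d$ with~$a>0$ has a minimizer if and only if~$a>d$, whereas decay in Euclidean entropy requires~$a>d+1$.
\item[(3)] The causal action principle with~$\dim \H = \infty$ has a minimizer of infinite total volume (Theorem~\ref{thmcfs} and Corollary~\ref{corcfs}).
\end{itemize}

The proof of~(1) combines the exhaustion of~\cite{FL} with the capacity of a general kernel as developed by Fuglede~\cite{fuglede}. The model for~(1) and~(2) is Wiener's test at infinity in classical potential theory (see~\cite[Chapter~V]{landkof} and~\cite{hansen}), but~(1) uses neither positive definiteness nor a maximum principle. The main difficulty in~(3) is that the volume can spread over infinitely many directions, so that a limit of finite-dimensional minimizers may vanish. We therefore begin with a confining external potential and replace its sources, one after the other, by large clouds of points of the measure. Each cloud is held in place by new sources, which are replaced later on. In the limit, no external potential is left. Compactness is gained from small penalty terms chosen along the way, an idea taken from the variational principle of Borwein and Preiss~\cite{BP}.

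The paper has three further sections. Section~\ref{secprelim} recalls the causal action principle (\S\ref{seccap}) and fixes the notion of a minimizer (\S\ref{secmin}). In Section~\ref{secwiener} we introduce the Wiener condition (\S\ref{seccapa}), prove existence (\S\ref{secexist}), compare with decay in entropy (\S\ref{secentropy}) and prove necessity (\S\ref{secsharp}). Section~\ref{secinf}, which is independent of Section~\ref{secwiener}, treats the infinite-dimensional causal action principle.

\section{Background and Preliminaries} \label{secprelim}
\subsection{The Causal Action Principle} \label{seccap}
Let~$\H$ be a separable complex Hilbert space and~$n \in \N$ (the {\em{spin dimension}}). We write~$\Fh$ for the set of self-adjoint operators of finite rank on~$\H$ having at most~$n$ positive and at most~$n$ negative eigenvalues. For~$x,y \in \Fh$, let~$\lambda_1, \ldots, \lambda_{2n}$ be the non-zero eigenvalues of~$xy$, counted with algebraic multiplicity and filled up with zeros. For~$\kappa \geq 0$ we set
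\beq \label{Lkappa}
|xy| := \sum_{j=1}^{2n} |\lambda_j| \:, \qquad \L_\kappa(x,y) := \sum_{j=1}^{2n} |\lambda_j|^2 + \Big( \kappa - \frac{1}{2n} \Big)\, |xy|^2 \:.
\eeq
The {\em{causal action principle}} asks to minimize the action of~$\L_0$ at fixed volume and fixed~$\int \tr x \: d\rho$, subject to an upper bound on~$\Tact(\rho) := \iint |xy|^2 \,d\rho\, d\rho$. Following~\cite{lagrange} and~\cite[\S2.2]{FKO}, one treats the last two constraints by working with the Lagrangian~$\L_\kappa$ for some~$\kappa>0$ on the space
\beq \label{Ftrace}
\F := \{ x \in \Fh \::\: \tr x = 1 \} \:.
\eeq
We return to the original constraints in~\S\ref{secconstr}.

\subsection{Minimizers of Causal Variational Principles} \label{secmin}
Let~$\F$ be any non-empty Polish space. Throughout the paper, $\L : \F \times \F \to \R_0^+$ is symmetric and lower semi-continuous, and~$\L(x,x)>0$ for all~$x$. Measures on~$\F$ are locally finite Borel measures, and hence regular. We define the {\em{potential}} and the {\em{mutual action}} by
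\[ \L\rho(x) := \int_\F \L(x,y)\: d\rho(y) \:, \qquad \Sact(\sigma, \rho) := \int_\F \L\rho \: d\sigma \:. \]
Consider a measure
\beq \label{variation}
\tilde{\rho} = \rho - \alpha + \nu \qquad \text{with finite measures~$\alpha \leq \rho$ and~$\nu$} \:.
\eeq
It is called a {\em{variation of finite volume}} if~$\alpha(\F) = \nu(\F)$; this includes the variations of~\cite[Definition~2.1]{FL}. If~$\Sact(\alpha, \rho)<\infty$, then also~$\Sact(\alpha)<\infty$, and we set
\beq \label{diff}
\Sact(\tilde{\rho}) - \Sact(\rho) := \Sact(\nu) + 2\, \Sact(\nu, \rho - \alpha) + \Sact(\alpha) - 2\, \Sact(\alpha, \rho) \;\in\; (-\infty, \infty] \:.
\eeq
If all terms are finite, this is the usual expression~$2 \Sact(\mu, \rho) + \Sact(\mu)$ with~$\mu = \nu - \alpha$. The value~$+\infty$ must be admitted for unbounded Lagrangians. It does not occur if~$\L$ is bounded and~\eqref{condiv} holds.

\begin{Def} A non-zero measure~$\rho$ with everywhere finite potential is a {\bf{minimizer}} if~$\Sact(\alpha, \rho) < \infty$ for all finite~$\alpha \leq \rho$ and if~\eqref{diff} is non-negative for all variations of finite volume.
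\end{Def}

The measures which we construct have a stronger property.

\begin{Def} A measure~$\rho$ with everywhere finite potential is a {\bf{strong minimizer}} if the function~$\ell := \L\rho - 1$ satisfies the {\bf{EL equations}}
\beq \label{EL}
\ell|_{\supp \rho} \equiv \inf_\F \ell = 0 \:,
\eeq
and if for all finite measures~$\alpha \leq \rho$ and~$\nu$,
\beq \label{strong}
\Sact(\nu) + 2\, \Sact(\nu, \rho - \alpha) + \Sact(\alpha) \geq 2\, \nu(\F) \:.
\eeq
\end{Def} \noindent
By~\eqref{EL}, a strong minimizer is non-zero and satisfies~$\Sact(\alpha, \rho) = \alpha(\F)$. Thus~\eqref{strong} says that~\eqref{diff} is at least~$2(\nu(\F) - \alpha(\F))$. In particular, {\em{every strong minimizer is a minimizer}}. By monotone convergence, it suffices to verify~\eqref{strong} for measures~$\nu$ concentrated on a member of an increasing sequence of Borel sets with union~$\F$.

\section{Minimizers in the $\sigma$-Locally Compact Setting} \label{secwiener}
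In this section, $\F$ is a second-countable, locally compact Hausdorff space.

\subsection{Capacity and the Wiener Condition} \label{seccapa}
Let~$K \subset \F$ be compact and non-empty. By~\cite[Theorem~3.4]{FL}, the action attains its minimum~$s_K$ on the measures on~$K$ of volume one. Since~$\L$ is positive near the diagonal, we have~$0 < s_K < \infty$. We define the {\em{capacity}} by~$\capa \varnothing := 0$ and
\[ \capa K := \frac{1}{s_K} \:, \qquad \capa A := \sup \{ \capa K \::\: K \subset A \text{ compact} \} \:. \]
Let~$\rho_K$ be a minimizer, rescaled to have volume~$\capa K$.

\begin{Lemma} \label{lemmacap} \hspace*{1em}
\begin{enumerate}[leftmargin=2em]
\item[\rm{(a)}] The measure~$\rho_K$ minimizes~$\Sact(\sigma) - 2 \sigma(K)$ among all measures~$\sigma$ on~$K$. Moreover, $\L\rho_K \geq 1$ on~$K$, with equality on~$\supp \rho_K$.
\item[\rm{(b)}] If~$\L\sigma \leq 1$ on~$\supp \sigma$, then~$\sigma(A) \leq \capa A$ for every Borel set~$A$.
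\item[\rm{(c)}] The capacity is countably subadditive on Borel sets.
\end{enumerate}
\end{Lemma}
\begin{proof} If~$\sigma(K) = t$, then~$\Sact(\sigma) - 2t \geq s_K t^2 - 2t \geq -1/s_K$, with equality for~$\rho_K$. Adding a small multiple of a Dirac measure gives~$\L\rho_K \geq 1$ on~$K$. Since~$\Sact(\rho_K) = \rho_K(K)$, equality holds almost everywhere, and hence on the support by lower semi-continuity. For~(b), note that~$s_K\, \sigma(K)^2 \leq \Sact(\sigma|_K) \leq \sigma(K)$ for compact~$K \subset A$. Finally, if~$K \subset \bigcup_j A_j$, then~$\capa K \leq \sum_j \rho_K(A_j) \leq \sum_j \capa A_j$ by~(a) and~(b).
\end{proof}

\begin{Def} The Lagrangian satisfies the {\bf{Wiener condition}} if for every~$x \in \F$ and~$\varepsilon>0$ there is a compact set~$K$ with
\beq \label{wiener}
\int_0^\infty \capa \big\{ y \in \F \setminus K \::\: \L(x,y) > t \big\} \: dt < \varepsilon \:.
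\eeq
\end{Def} \noindent
No uniformity in~$x$ is required. If every~$\L(x,.)$ is continuous and vanishes at infinity, the condition is equivalent to
\beq \label{wiener2}
\int_0^1 \capa \big\{ y \in \F \::\: \L(x,y) > t \big\} \: dt < \infty \qquad \text{for all~$x \in \F$} \:.
\eeq
Indeed, \eqref{wiener} implies~\eqref{wiener2} by subadditivity. For the converse, take~$K = \{ \L(x,.) \geq s \}$ with small~$s>0$.

\subsection{Existence of Minimizers under Variations of Finite Volume} \label{secexist}
Let~$(K_k)_{k \in \N}$ be a compact exhaustion of~$\F$ and~$\rho_k := \rho_{K_k}$. By Lemma~\ref{lemmacap}, we have~$\rho_k(K) \leq \capa K < \infty$ for every compact set~$K$. After passing to a subsequence, $\rho_k$ therefore converges vaguely to a measure~$\rho$. This is the measure considered in~\cite[\S4.1]{FL}.

\begin{Thm} \label{thmwiener}
Assume that~$\L(x,.)$ is continuous for every~$x \in \F$ and that the Wiener condition holds. Then~$\rho$ is a strong minimizer. In particular, it is non-zero, solves the EL equations and minimizes the action under variations of finite volume.
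\end{Thm}
\begin{proof}
Given~$x$ and~$\varepsilon$, choose~$K$ as in~\eqref{wiener}. The layer cake formula and Lemma~\ref{lemmacap} give~$\int_{\F \setminus K} \L(x,.)\, d\rho_k \leq \varepsilon$ for all~$k$. The same holds for~$\rho$, because~$\F \setminus K$ is open. Inserting a compactly supported cutoff function which equals one on~$K$, we conclude that for every continuous~$f : \F \to [0,1]$,
\beq \label{pointwise}
\lim_{k \to \infty} \L(f \rho_k)(x) = \L(f \rho)(x) < \infty \qquad \text{for all~$x \in \F$} \:.
\eeq
In particular, $\L\rho \geq 1$. Next, the mutual action is lower semi-continuous under vague convergence of both arguments, because the product measures converge vaguely. Any~$x \in \supp \rho$ is a limit of points~$x_k \in \supp \rho_k$, and so
\[ \L\rho(x) = \Sact(\delta_x, \rho) \leq \liminf_{k \to \infty} \Sact(\delta_{x_k}, \rho_k) = 1 \:. \]
This proves~\eqref{EL}.

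Now let~$f \in C_c(\F; [0,1])$. The EL equations for~$\rho_k$ and~$\rho$ yield
\[ \Sact(f \rho_k) = \int_\F f \, d\rho_k - \Sact \big( f \rho_k, (1-f) \rho_k \big) \]
and the same identity for~$\rho$. Lower semi-continuity of the last term implies that
\beq \label{usc}
\limsup_{k \to \infty} \Sact(f \rho_k) \leq \Sact(f \rho) \:.
\eeq
By~\eqref{pointwise}, the closed sets~$B_j := \{ x \in K_j : \sup_k \L\rho_k(x) \leq j \}$ increase to~$\F$. Let~$\nu$ be a finite measure on~$B_j$. For~$k \geq j$, we compare~$\rho_k$ with~$(1-f)\rho_k + \nu$ in Lemma~\ref{lemmacap}~(a). Since~$\Sact(f \rho_k, \rho_k) = \int f \,d\rho_k$, this gives
\[ \Sact(\nu) + 2\, \Sact \big( \nu, (1-f) \rho_k \big) + \Sact(f \rho_k) \geq 2\, \nu(\F) \:. \]
The second term converges by~\eqref{pointwise} and dominated convergence. Together with~\eqref{usc}, we obtain~\eqref{strong} for~$\alpha = f\rho$.

A general finite measure~$\alpha \leq \rho$ equals~$g \rho$ with~$0 \leq g \leq 1$. Choose~$f_l \in C_c(\F; [0,1])$ converging to~$g$ in~$L^1(\rho)$ and almost everywhere. By~\eqref{EL},
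\[ \big| \Sact(f_l \rho) - \Sact(\alpha) \big| \leq 2\, \|f_l - g\|_{L^1(\rho)} \to 0 \:. \]
Moreover, $\Sact(\nu, (1-f_l)\rho) \to \Sact(\nu, \rho-\alpha)$ by dominated convergence, as~$\Sact(\nu, \rho) \leq j \,\nu(\F)$. This proves~\eqref{strong}.
\end{proof}

\subsection{Comparison with Decay in Entropy} \label{secentropy}
The Wiener condition can be checked by counting.

\begin{Lemma} \label{lemmacover}
Assume that for every~$x \in \F$, the complement of some compact set can be covered by relatively compact Borel sets~$A_1, A_2, \ldots$ with
\[ c_j := \inf_{A_j \times A_j} \L > 0 \qquad \text{and} \qquad \sum_j \frac{1}{c_j} \: \sup_{y \in A_j} \L(x,y) < \infty \:. \]
Then the Wiener condition holds.
\end{Lemma}
\begin{proof} Clearly~$\capa A_j \leq 1/c_j$. If~$K$ contains the given compact set and~$A_1, \ldots, A_l$, then by subadditivity the integral in~\eqref{wiener} is bounded by the sum over~$j>l$.
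\end{proof}

For a Lagrangian of compact range, the Wiener condition is trivial. Decay in entropy~\cite[Definition~5.1]{FL} means the following for a metric~$d$ with compact closed balls. There are~$c, \delta>0$ such that~$\L(x,x) \geq c$ everywhere and~$\L(x,y) \geq c/2$ if~$d(x,y) < \delta$ and~$x$ lies outside a compact set. Moreover,
\[ \L(x,y) \leq \frac{f(d(x,y))}{E_x(d(x,y)+2, \delta)} \qquad \text{for~$x \neq y$} \:, \]
where~$f$ is decreasing and integrable, and~$E_x(r,\delta)$ is the number of sets of diameter less than~$\delta$ needed to cover the closed ball of radius~$r$ about~$x$.\footnote{In~\cite[\S5.1]{FL} coverings by such sets are introduced, but~$E_x$ is then defined using balls of radius~$\delta$. The volume estimate applied there needs a lower bound for~$\L$ on~$A \times A$ for each covering set~$A$, which is why we read the definition as above. For a doubling metric, the two conventions differ by a constant which can be absorbed into~$f$.} Covering each annulus~$\{ k \leq d(x,.) < k+1 \}$ with large~$k$ by~$E_x(k+2, \delta)$ such subsets, the sum in Lemma~\ref{lemmacover} is at most~$(2/c) \sum_k f(k) < \infty$. Hence Theorem~\ref{thmwiener} contains~\cite[Theorems~4.10 and~5.9]{FL} and removes both the boundedness of~$\L$ and~\eqref{condiv} from their hypotheses.

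\subsection{Necessity of the Wiener Condition} \label{secsharp}
We call~$\L$ {\em{quasi-metric}} if there is~$\gamma \geq 1$ with
\beq \label{quasi}
\min \big( \L(x,y), \L(y,z) \big) \leq \gamma\, \L(x,z) \qquad \text{for all~$x,y,z \in \F$} \:.
\eeq

\begin{Thm} \label{thmsharp}
Let~$\L$ be quasi-metric, and assume that every~$\L(x,.)$ is continuous and vanishes at infinity. Then the following statements are equivalent:
\begin{enumerate}[leftmargin=2em]
\item[\rm{(a)}] The Wiener condition holds.
\item[\rm{(b)}] There is a minimizer.
\item[\rm{(c)}] There is a measure~$\rho$ with~$1 \leq \L\rho < \infty$ on~$\F$.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{thmwiener} shows that~(a) implies~(b). Let~$\rho$ be a minimizer and~$0 < \rho(A) < \infty$. Taking~$\alpha = t \rho|_A$ and~$\nu = t \rho(A)\, \delta_x$ with~$t \searrow 0$, we get~$\rho(A)\, \L\rho(x) \geq \Sact(\rho|_A, \rho) > 0$ for all~$x$. Thus a multiple of~$\rho$ satisfies~(c).

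Assume~(c). Fix~$x$, and set~$w := \L(x,.)$, $t_j := 2^{-j}$ and
\[ A_j := \{ t_j/2 \leq w \leq t_j \} \:, \qquad A'_j := \{ t_j/(4\gamma) \leq w \leq 2 \gamma t_j \} \:. \]
The set~$A_j$ is compact. If it is non-empty, let~$\sigma := \rho_{A_j}$. We first recall the weak maximum principle for quasi-metric kernels (cf.~\cite{QV}). Given~$z \in \F$, let~$y_0$ maximize~$\L(z,.)$ on~$\supp \sigma$. Then~\eqref{quasi} gives~$\L(z,y) \leq \gamma \L(y_0,y)$ for~$y \in \supp \sigma$, and hence~$\L\sigma(z) \leq \gamma$.

Next, let~$y \in A_j$ and~$z \notin A_j'$. If~$w(z) < t_j/(4\gamma)$, then~$\min(w(y), \L(y,z)) \leq \gamma w(z) < w(y)$. If~$w(z) > 2\gamma t_j$, then~$\min(w(z), \L(y,z)) \leq \gamma t_j < w(z)$. In both cases, $\L(y,z) \leq \gamma \min(w(z), t_j)$. It follows that
\[ \capa A_j = \sigma(\F) \leq \Sact(\sigma, \rho) \leq \gamma\, \rho(A_j') + \gamma\, \capa A_j \int_\F \min(w, t_j)\: d\rho \:. \]
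The last integral tends to zero as~$j \to \infty$. Hence~$\capa A_j \leq 2 \gamma \rho(A_j')$ for large~$j$. Since~$\sum_j t_j\, \rho(A_j') \leq 8 \gamma \int w \, d\rho < \infty$, the series~$\sum_j t_j \capa A_j$ converges. For~$K = \{ w \geq t_l \}$, the integral in~\eqref{wiener} is bounded by the sum over~$j \geq l$. This proves~(a).
\end{proof}

We write~$f \asymp g$ if each side is bounded by a constant multiple of the other.

\begin{Corollary} Let~$\L$ be a continuous Lagrangian on~$\R^d$ with~$\L(x,y) \asymp \varphi(|x-y|)$, where~$\varphi : \R_0^+ \to \R^+$ is continuous, decreases to zero and satisfies~$\varphi(2r) \asymp \varphi(r)$. Then a minimizer exists if and only if~$\int_{\R^d} \varphi(|x|)\, dx < \infty$.
\end{Corollary}
\begin{proof}
If the integral is finite, Lemma~\ref{lemmacover} applies with unit cubes. Conversely, assume that a minimizer exists. Since~$\L$ is quasi-metric, \eqref{wiener2} holds. Thus for the balls~$B_t := \{ x : \varphi(|x|) > t \}$, the monotone function~$\capa B_t$ is integrable near~$t=0$. In particular, $t \capa B_t \to 0$. Let~$v(t)$ be the Lebesgue measure of~$B_t$ and
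\[ I(t) := \int_t^\infty v(s)\, ds = \int_{\R^d} \big( \varphi(|x|) - t \big)_+ \: dx \:. \]
The potential of the Lebesgue measure on~$B_t$ is at most~$C (tv + I)$. By Lemma~\ref{lemmacap}~(b), we get~$v/(tv+I) \leq C \capa B_t$. Hence~$tv \leq I$ for small~$t$, and so~$-I'/I = v/I \leq 2C \capa B_t$ is integrable near zero. We conclude that~$I(0)<\infty$.
\end{proof}

\section{Minimizers of the Causal Action in Infinite Dimensions} \label{secinf}
From now on, $\H$ is separable and infinite-dimensional. We fix~$n \in \N$ and~$\kappa>0$ and consider the Lagrangian~$\L := \L_\kappa$ of~\eqref{Lkappa} on the space~$\F$ of~\eqref{Ftrace}. We denote the norm of vectors by~$|.|$ and the Hilbert-Schmidt norm by~$\|.\|$. On~$\Fh$ the latter induces the same topology as the operator norm, and~$\F$ is closed in the space of Hilbert-Schmidt operators. Our goal is the following result.

\begin{Thm} \label{thmcfs}
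For every~$n \in \N$ and~$\kappa>0$, there is a strong minimizer~$\rho$ on~$\F$ with the following properties:
\begin{enumerate}[leftmargin=2em]
\item[\rm{(a)}] The total volume~$\rho(\F)$ is infinite.
\item[\rm{(b)}] The potential~$\L\rho$ is continuous on~$\Fh$, and~$\L\rho(x) \leq C\, \|x\|^2$.
\item[\rm{(c)}] The support of~$\rho$ is bounded, and its points have exactly~$n$ positive and exactly~$n$ negative eigenvalues.
\end{enumerate}
\end{Thm} \noindent
By~(b), all terms in~\eqref{diff} are finite whenever~$\int \|x\|^2\, d\nu < \infty$. The proof takes several steps and will be completed in~\S\ref{seclimit}. In its course we fix parameters~$\eta, r, \omega, T, M, M'$ in this order. The positive constants~$c$ and~$C$ depend only on~$n$, $\kappa$ and the parameters fixed before they occur.

\subsection{Charges and Their Potentials}
Set~$\kappa' := \kappa - 1/(2n)$. The Cauchy-Schwarz and Weyl inequalities give
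\beq \label{Lbounds}
\kappa\, (\tr xy)^2 \leq \kappa\, |xy|^2 \leq \L(x,y) \leq (1+\kappa)\, |xy|^2 \leq (1+\kappa)\, \|x\|^2\, \|y\|^2 \:.
\eeq
Moreover, $\L(sx,y) = s^2 \L(x,y)$ for~$s \in \R$, and~$\L(x,y) = \L(PxP,y)$ for every orthogonal projection~$P$ with~$Py=y$.

We fix a real diagonal $2n \times 2n$-matrix~$\eta$ of trace one, with~$n$ positive and~$n$ negative entries whose absolute values are pairwise distinct. The elements of~$\Fh$ are precisely the operators~$x = X \eta X^*$ with~$X : \C^{2n} \to \H$. One can choose~$X$ with the same range as~$x$ and with~$\|X\|^2 \leq C \|x\|$. The non-zero eigenvalues of~$X \eta X^* B \eta B^*$ are those of~$\eta\, (X^*B)\, \eta\, (X^*B)^*$. Therefore
\beq \label{Lambda}
\L(X \eta X^*, B \eta B^*) = \Lambda(X^* B) \:,
\eeq
where~$\Lambda$ is a continuous function on the $2n \times 2n$-matrices which is homogeneous of degree four. We set~$\lambda_0 := \Lambda(1) > 0$.

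\begin{Lemma} \label{lemmabessel}
Let~$\sigma$ be any positive measure on the Borel sets of~$\Fh$ such that $\int \la u | z u \ra^2 \, d\sigma(z) \leq b$ for all unit vectors~$u$. Then~$\L\sigma$ is continuous on~$\Fh$, and~$\L\sigma(x) \leq C b\, \|x\|^2$.
\end{Lemma}
\begin{proof}
By polarization, $\int \|I^* z I\|^2 \,d\sigma \leq Cb$ for every isometry~$I : \C^{4n} \to \H$. Given~$x,x' \in \Fh$ of norm at most one, choose~$I$ such that its range contains their ranges. Then~$\L(x,z) = \L(I^*xI, I^*zI)$, and likewise for~$x'$. On~$\C^{4n}$ the Lagrangian is uniformly continuous on bounded sets. By homogeneity, there is a fixed modulus of continuity~$\varpi$ with
\[ |\L(x,z) - \L(x',z)| \leq \varpi \big( \|x-x'\| \big)\, \|I^* z I\|^2 \:. \]
Integrating over~$z$ gives both claims (for the bound, take~$x'=0$).
\end{proof} \noindent
The last estimate also shows that~$\L$ is continuous on~$\Fh \times \Fh$.

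Our external potentials will be countable sums of functions~$\L(.,z)$. We refer to the operators~$z \in \Fh$ as the {\em{charges}} of the potential. Positive coefficients are absorbed into the charges by homogeneity. All charges will be of the form
\[ z(v,w) := |v \ra \la w| + |w \ra \la v| \;\in\; \Fh \qquad \text{with~$v,w \in \H$} \:. \]
The operator~$x\, z(v,w)$ has at most two non-zero eigenvalues~$\lambda_1, \lambda_2$. Their sum and product are
\[ t = 2\, \text{Re}\, \la v | x w \ra \:, \qquad p = |\la v | xw \ra|^2 - \la v | xv \ra \la w | xw \ra \:. \]
Since~$\L = (1+\kappa') (|\lambda_1|^2 + |\lambda_2|^2) + 2 \kappa' |p|$ and~$1+\kappa'>0$, we have
\beq \label{ranktwo}
\L \big(x, z(v,w) \big) \geq (1+\kappa')\, t^2 - C\, |p| \:, \qquad \text{with equality if~$p=0$} \:.
\eeq
Furthermore, $\L \asymp (|\lambda_1| + |\lambda_2|)^2 \asymp t^2 + |p|$ by~\eqref{Lbounds}. It follows that
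\beq \label{Wdef}
W_{v,w}(x) := \L \big(x, z(v,w) \big) + \L \big(x, z(\mathrm{i} v,w) \big) \asymp |\la v | xw \ra|^2 + \big| \la v | xv \ra \la w | xw \ra \big| \:.
\eeq
The function~$W_{v,w}$ is symmetric in~$v$ and~$w$, and both summands vanish if~$xv=0$.

We fix an orthonormal basis~$(e_a)_{a \in \N}$. Let~$P_m$ be the projection onto the span~$\H_m$ of~$e_1, \ldots, e_m$, and let~$\Fh_m$ and~$\F_m$ consist of the operators in~$\Fh$ and~$\F$ with~$x = P_m x P_m$. We set
\[ W_{ab} := W_{e_a, e_b} \:, \qquad q_m := \sum_{b>m} \sum_{a \leq b} W_{ab} \qquad (m \geq 0) \:. \]
In view of the inequality
\beq \label{zbessel}
\la u | z(v,w)\, u \ra^2 \leq 4\, |\la u | v \ra|^2\, |\la u | w \ra|^2 \:,
\eeq
Lemma~\ref{lemmabessel} applies to the counting measure of the charges of~$q_m$. Thus~$q_m$ is continuous, vanishes on~$\Fh_m$ and satisfies
\beq \label{qm}
c\, \|x - P_m x P_m\|^2 \leq q_m(x) \leq C\, \|x\|^2 \:.
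\eeq

\subsection{Construction of Potential Wells}
For an isometry~$A : \C^{2n} \to \H$ we set
\beq \label{well}
y := A \eta A^* \in \F \:, \qquad U := \{ x \in \F \::\: \|x-y\| \leq r \} \:.
\eeq
We call~$U$ the {\em{well}} with center~$y$. We shall use that
\beq \label{schur}
x = xA\, (A^* x A)^{-1} A^* x \qquad \text{if~$x \in \Fh$ and~$A^*xA$ is invertible} \:.
\eeq
This holds because~$xA$ then has rank~$2n$, and hence the same range as~$x$.

\begin{Lemma} \label{lemmalocal}
One can fix~$r \in (0, \|\eta\|/4]$, independent of~$A$, such that:
\begin{enumerate}[leftmargin=2em]
\item[\rm{(a)}] Every~$x \in U$ equals~$B_x \eta B_x^*$, where~$B_x$ is injective, depends continuously on~$x$ and satisfies~$\|B_x - A\| \leq C \|x-y\|$.
\item[\rm{(b)}] For all~$x,x' \in U$, we have~$\L(x,x') = \tr \big( (xx')^2 \big) + \kappa'\, (\tr xx')^2$.
\item[\rm{(c)}] For every~$\omega \in (0,1]$ and every finite measure~$\tau$ on~$U$,
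\[ \Sact(\tau - \omega \delta_y) \geq \frac{\lambda_0}{4}\, \big( \tau(U) - \omega \big)^2 - C \int_U \|x-y\|^2 \: d\tau \:. \]
\end{enumerate}
\end{Lemma}
\begin{proof}
The map~$g \mapsto g \eta g^*$ into the Hermitian matrices is a submersion at~$g=1$. For small~$r$ we can thus write~$h := A^*xA = g \eta g^*$, where~$g = 1 + O(\|x-y\|)$ depends smoothly on~$h$. By~\eqref{schur}, the operator~$B_x := xA h^{-1} g$ satisfies~(a).

The non-zero eigenvalues of~$xx'$ are those of~$\eta\, H \eta H^*$ with~$H = B_x^* B_{x'} = 1 + O(r)$. This is a product of two Hermitian matrices, so its spectrum is invariant under complex conjugation. It is close to~$\eta^2$, whose eigenvalues are simple and positive. Hence its eigenvalues are positive for small~$r$, proving~(b).

By~(b), we have~$\L(x,x') = \lambda_0 + f(x) + f(x') + f_2(x,x')$ on~$U \times U$, where~$|f(x)| \leq C \|x-y\|$ and~$|f_2(x,x')| \leq C \|x-y\| \|x'-y\|$. With~$b := \tau(U) - \omega$ and~$I := \int \|x-y\|\, d\tau$, this gives
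\[ \Sact(\tau - \omega \delta_y) \geq \lambda_0 b^2 - C |b| I - C I^2 \geq \frac{\lambda_0}{2}\, b^2 - C_0 I^2 \]
with~$C_0$ independent of~$r$. If~$b \leq 1$, then~$I^2 \leq 2 \int \|x-y\|^2 d\tau$. Otherwise, $I^2 \leq 4 r^2 b^2$. Hence~(c) holds if~$16\, C_0 r^2 \leq \lambda_0$.
\end{proof}

We fix~$\omega \in (0,1]$ so small that the diagonal matrix
\[ G := 1 - \omega\, \big( \eta^3 + \kappa' \tr(\eta^2)\, \eta \big) \]
is positive definite and~$\tr (G \eta) = 1 - \omega \lambda_0 > 0$. Using~\eqref{qm} and the fact that~$\|x\|^2 \geq 1/(2n)$ on~$\F$, we also fix~$T>0$ with
\beq \label{Tdef}
T\, q_0(x) \geq 1 + \|x\|^2 \qquad \text{for all~$x \in \F$} \:.
\eeq

We need two finite families of vectors in~$\C^{2n}$. First, let~$(f_s)$ be the discrete Fourier basis, all of whose entries have modulus~$(2n)^{-1/2}$. Then~$\la G^{1/2} f_s | \eta\, G^{1/2} f_s \ra = \tr(G\eta)/(2n)$ for all~$s$. Multiplying the vectors~$G^{1/2} f_s$ by a common factor, we obtain vectors~$g_s$ with
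\beq \label{gs}
(1+\kappa') \sum_s \la g_s | \eta\, g_s \ra \: |g_s \ra \la g_s| = G \:.
\eeq
Second, there are finitely many vectors~$h_j$ such that for Hermitian matrices~$H$,
\beq \label{hj}
\la h_j | H h_j \ra = 0 \text{ for all~$j$} \qquad \Longleftrightarrow \qquad H \in \R\, \eta \:.
\eeq
Indeed, assume that~$\la h | Hh \ra = 0$ whenever~$\la h | \eta h \ra = 0$. Varying the phases of the entries of~$h$ shows that~$H$ is diagonal. As~$\eta$ is indefinite, the squared moduli of these entries fill an open subset of the hyperplane orthogonal to the diagonal of~$\eta$. Hence~$H \in \R \eta$. By finite dimensionality, finitely many~$h$ suffice.

We now specify the isometries. Let~$m \in \N$, and let~$\beta$ be a set of~$2n$ indices larger than~$m$ (a {\em{block}}). Let~$J : \C^{2n} \to \H$ map the standard basis to~$(e_b)_{b \in \beta}$. Given a small linear map~$\Delta : \C^{2n} \to \H_m$, we set
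\[ \Theta := (1 - \Delta^* \Delta)^{1/2} \:, \qquad A := J \Theta + \Delta \:, \qquad \Phi := 1 - JJ^* + (J - \Delta)\, \Theta^{-1} J^* \:. \]
Then~$A$ is an isometry, $\Phi A = J$ and~$\Phi^* J = J \Theta^{-1}$. We define~$y$ and~$U$ by~\eqref{well}. We always assume that~$\|\Delta\|$ is so small that~$\|\Phi - 1\| \leq 1/2$ and~$\|y - J \eta J^*\| \leq r$. Consequently, $\|xJ\| \geq \|\eta\|/2$ on~$U$, and wells belonging to disjoint blocks have distance at least~$(\sqrt{2}-1) \|\eta\|$.

For~$a \notin \beta$, let~$w_a := \Phi^* e_a = e_a - J \Theta^{-1} \Delta^* e_a$. Then~$A^* w_a = 0$, and~$w_a = e_a$ if~$a>m$. With~$v_j := \Phi^* J h_j$, we set
\[ \Pi := \sum_j W_{v_j, v_j} + \sum_{b \in \beta} \sum_{a \notin \beta} W_{w_a, e_b} \:. \]
Since~$A^* v_j = h_j$, we have~$\Pi(y) = 0$.

\begin{Lemma} \label{lemmapin}
There is a constant~$c_1>0$, independent of~$m$, $\beta$ and~$\Delta$, such that
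\[ \Pi(x) \geq c_1\, \|x-y\|^2 \quad \text{on~$U$} \qquad \text{and} \qquad \Pi(x) \geq c_1\, \|xJ\|^2 \quad \text{on~$\F \setminus U$} \:. \]
\end{Lemma}
\begin{proof}
Let~$\tilde{x} := \Phi x \Phi^* \in \Fh$. Then~$\tilde{x} J = \Phi x J \Theta^{-1}$, and thus~$\|\tilde{x} J\| \asymp \|xJ\|$. By~\eqref{Wdef} and~\eqref{hj},
\[ C\, \Pi(x) \geq \sum_j \la h_j | J^* \tilde{x} J h_j \ra^2 + \|(1-JJ^*)\, \tilde{x} J \Theta \|^2 \geq c\, \xi^2 \:, \]
where~$\xi := \|\tilde{x} J - s J \eta\|$ and~$s \in \R$ is chosen to minimize this norm.

Suppose that~$\xi < \gamma \|xJ\|$ for a small constant~$\gamma>0$. Then~$|s| \asymp \|xJ\|$, and~$J^* \tilde{x} J$ has an inverse of norm at most~$C/|s|$. By~\eqref{schur} for the isometry~$J$, the compression of~$\tilde{x}$ to the kernel of~$J^*$ has norm at most~$C \xi^2/|s| \leq C \xi$. Hence~$\|\tilde{x} - s J \eta J^*\| \leq C \xi$. As~$\Phi y \Phi^* = J \eta J^*$, it follows that~$\|x - sy\| \leq C \xi$. Taking the trace of this operator of rank at most~$4n$ gives~$|1-s| \leq C \xi \leq C \gamma |s|$. For small~$\gamma$ we conclude that~$|s| \leq 2$ and
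\[ \|x-y\| \leq C \xi \leq C \gamma \leq r \:. \]
Therefore~$\xi \geq \gamma \|xJ\|$ outside~$U$. On~$U$, either~$\|x-y\| \leq C \xi$ or~$\xi \geq \gamma \|xJ\| \geq \gamma \|x-y\|$.
\end{proof}

The next potential balances the first variation of the action at the measure~$\omega \delta_y$. We set~$u_s := A g_s$, $v'_s := \Phi^* J g_s$, $n_s := v'_s - u_s$ and
\[ \Gamma := \sum_s \L(., \zeta_s) \qquad \text{with} \qquad \zeta_s := |u_s \ra \la u_s| - |n_s \ra \la n_s| = z \big( v'_s, u_s - v'_s/2 \big) \:. \]

\begin{Lemma} \label{lemmagrad}
For all~$x \in U$, we have~$\Gamma(x) + \omega\, \L(x,y) - 1 \geq -C\, \|x-y\|^2$, with equality for~$x=y$.
\end{Lemma}
\begin{proof}
Let~$\varepsilon := \|x-y\|$ and~$H := A^*(x-y)A$. Since~$A^* n_s = 0$, Lemma~\ref{lemmalocal}~(a) gives~$\la u_s | x n_s \ra = O(\varepsilon)$ and~$\la n_s | x n_s \ra = O(\varepsilon^2)$. The two eigenvalues of~$x \zeta_s$ thus have the sum~$\la u_s | x u_s \ra + O(\varepsilon^2)$ and the product
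\[ |\la u_s | x n_s \ra|^2 - \la u_s | x u_s \ra \la n_s | x n_s \ra = O(\varepsilon^2) \:. \]
From~\eqref{ranktwo}, \eqref{gs} and Lemma~\ref{lemmalocal}~(b) we obtain
\begin{align*}
\Gamma(x) &\geq (1+\kappa') \sum_s \la g_s | (\eta + H)\, g_s \ra^2 - C \varepsilon^2 \geq 1 - \omega \lambda_0 + 2 \tr (GH) - C \varepsilon^2 \:, \\
\omega\, \L(x,y) &\geq \omega \lambda_0 + 2 \tr \big( (1-G) H \big) - C \varepsilon^2 \:,
\end{align*}
with equality for~$x=y$. Finally, $\tr H = -\tr \big( (1-AA^*)\, x \big) = O(\varepsilon^2)$, again by Lemma~\ref{lemmalocal}~(a).
\end{proof}

We define the {\em{well potential}} and the {\em{defect}} of a finite measure~$\tau$ on~$U$ by
\begin{align*}
Q &:= \Gamma + M\, \Pi + M' \sum_{b \in \beta} \sum_{a \leq m} W_{w_a, e_b} \:, \\
\dd(\tau) &:= \frac{\lambda_0}{4}\, \big( \tau(U) - \omega \big)^2 + \int_U \|x-y\|^2 \: d\tau \:.
\end{align*}
For a measure on a union of disjoint wells, $\dd$ denotes the sum of the defects of its restrictions.

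\begin{Prp} \label{prpwell}
One can fix~$M, M'>0$ such that the following statements hold for all~$m$, $\beta$ and~$\Delta$ as above with~$m \|\Delta\| \leq (T+1+M)^{-1}$.
\begin{enumerate}[leftmargin=2em]
\item[\rm{(a)}] For every finite measure~$\tau$ on~$U$,
\[ \Sact(\tau) + 2 \int_U (Q-1)\: d\tau \geq -\omega^2 \lambda_0 + \dd(\tau) \:, \qquad \text{with equality for~$\tau = \omega \delta_y$} \:. \]
\item[\rm{(b)}] On~$\F \setminus U$,
\[ Q \geq (T+1) \sum_{a,b \in \beta} W_{ab} + (T+1+M) \sum_{b \in \beta} \sum_{a \leq m} W_{ab} \:. \]
\item[\rm{(c)}] If~$xJ=0$, then~$Q(x)=0$. The charges~$z$ of~$Q$ satisfy $\sum_z \la u | zu \ra^2 \leq C\, |J^* u|^2$ for all unit vectors~$u$.
\end{enumerate}
\end{Prp}
\begin{proof}
The left side in~(a) equals
\[ -\omega^2 \lambda_0 + \Sact(\tau - \omega \delta_y) + 2 \int_U \big( Q + \omega\, \L(.,y) - 1 \big)\: d\tau \:. \]
Thus~(a) follows from Lemmas~\ref{lemmalocal}~(c), \ref{lemmapin} and~\ref{lemmagrad} for all large~$M$.

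For~$a,b \in \beta$ we have~$W_{ab}(x) \leq C \|xJ\|^2$. For~$a \leq m$, the vector~$w_a - e_a$ lies in the range of~$J$ and has norm at most~$C \|\Delta\|$. By~\eqref{Wdef}, this implies that~$W_{ab}(x) \leq C\, W_{w_a, e_b}(x) + C \|\Delta\| \|xJ\|^2$ for~$b \in \beta$. Hence the right side in~(b) is at most
\[ C_1\, (T+2)\, \|xJ\|^2 + C_1\, (T+1+M) \sum_{b \in \beta} \sum_{a \leq m} W_{w_a, e_b}(x) \]
with~$C_1$ independent of~$M$. By Lemma~\ref{lemmapin}, (b) holds if~$M c_1 \geq C_1 (T+2)$ and~$M' = C_1 (T+1+M)$.

Every charge of~$Q$ can be written as~$z(v,w)$ with~$v$ in the range of~$J$. This gives the first claim in~(c). The second follows from~\eqref{zbessel} and~$\sum_a |\la u | w_a \ra|^2 \leq |\Phi u|^2$.
\end{proof}

\subsection{A Sequence of Auxiliary Variational Principles} \label{secaux}
Let~$\M$ be the set of finite measures on~$\F$ with~$\int \|x\|^2 d\sigma < \infty$. We shall inductively construct functionals
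\[ \E_k(\sigma) := \Sact(\sigma) + 2 \int_\F (V_k - 1)\: d\sigma \:, \qquad \E_k^* := \inf_{\sigma \in \M} \E_k(\sigma) \qquad (k \geq 0) \:. \]
A measure~$\sigma \in \M$ with~$\E_k(\sigma) \leq \E_k^* + 4^{-k}$ is called an {\em{almost minimizer}} of~$\E_k$. The $j^\text{th}$ step removes one charge~$z_j$ and introduces finitely many wells, whose union is denoted by~$\Omega_j$. After~$k$ steps, the external potential has the form
\beq \label{Vk}
V_k = \sum_{z \in Y_k} \L(.,z) + \sum_{b > m_k} \sum_{a \leq b} t^{(k)}_a\, W_{ab} \:,
\eeq
where~$Y_k$ is a finite ordered list of charges in~$\Fh_{m_k}$. The blocks of the wells introduced so far are disjoint subsets of~$\{1, \ldots, m_k\}$, and
\[ t^{(k)}_a = T + 1 - 2^{-k} + \begin{cases} M & \text{if~$a$ belongs to one of these blocks} \\ 0 & \text{otherwise} \:. \end{cases} \]
Moreover,
\beq \label{invariant}
V_k(x) + \sum_{j=1}^k \L(x,z_j) \geq 1 + \|x\|^2 \qquad \text{for all~$x \in \F \setminus (\Omega_1 \cup \cdots \cup \Omega_k)$} \:.
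\eeq
We begin with~$m_0=0$ and the empty list. Then~$V_0 = T q_0$, and~\eqref{invariant} is~\eqref{Tdef}. Assume now that~$k$ steps have been carried out. By Lemma~\ref{lemmabessel}, the function~$V_k$ is continuous and grows at most quadratically.

\begin{Lemma} \label{lemmacoercive}
For every~$z \in \Fh$ there is a constant~$C_{k,z}$ with
\[ \E_k(\sigma) - 2 \int_\F \L(.,z)\: d\sigma \geq 2 \int_\F \|x\|^2\: d\sigma - C_{k,z} \qquad \text{for all~$\sigma \in \M$} \:. \]
In particular, $\E_k^*$ is finite.
\end{Lemma}
\begin{proof}
On a well with center~$y$, we have~$\|x\| \leq C$ and~$\L(x,y) \geq \kappa (\tr xy)^2 \geq c$. Together with~\eqref{invariant}, this yields a finite family~$Z$ in~$\Fh$ with
\[ V_k(x) - 1 - \L(x,z) \geq \|x\|^2 - \sum_{z' \in Z} \L(x,z') \qquad \text{for all~$x \in \F$} \:. \]
Each~$\L(x,z')$ depends only on the compression of~$x$ to the range of~$z'$. By~\eqref{Lbounds}, it is bounded by a finite sum of terms~$(\tr xh)^2$ with self-adjoint~$h$ of finite rank. Moreover,
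\[ \int_\F (\tr xh)^2 \, d\sigma \leq \|h\|^2\, \Big\| \int_\F x \otimes x \: d\sigma \Big\| \leq \|h\|^2\, \sqrt{\Sact(\sigma)/\kappa} \:, \]
because the square of the norm in the middle is~$\iint (\tr xx')^2\, d\sigma\, d\sigma$. Since~$s - C' \sqrt{s}$ is bounded below on~$\R_0^+$ for any~$C'$, the claim follows.
\end{proof}

We now carry out the next step. Given~$\sigma \in \M$, restrict it to the set where~$\tr (P_m x P_m) \geq 1/2$, and take the push-forward under~$x \mapsto P_m x P_m / \tr(P_m x P_m)$. By dominated convergence, the value of~$\E_k$ at this measure tends to~$\E_k(\sigma)$ as~$m \to \infty$. Hence we can choose~$m > m_k$ and a measure~$\sigma^\circ \in \M$ on~$\F_m$ with
\beq \label{sigma0}
\E_k(\sigma^\circ) \leq \E_k^* + 4^{-k-1} \:.
\eeq
We append to~$Y_k$ the charges of the terms in~\eqref{Vk} with~$m_k < b \leq m$. Let~$z = z_{k+1}$ be the {\em{first}} entry of the resulting list, and let~$Y$ be the rest. With~$V_Y := \sum_{z' \in Y} \L(.,z')$,
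\[ V_k = \L(.,z) + V_Y + \sum_{b>m} \sum_{a \leq b} t_a^{(k)}\, W_{ab} \:. \]
Write~$z = D \eta D^*$ with~$D : \C^{2n} \to \H_m$. For a large integer~$N$, to be fixed in Proposition~\ref{prpstep}, we set
\[ \delta := (\omega N)^{-1/4} \:, \qquad \Delta := \delta D \:, \qquad m_{k+1} := m + 2nN \:. \]
The smallness conditions on~$\Delta$ hold for large~$N$. We divide~$\{m+1, \ldots, m_{k+1}\}$ into blocks~$\beta_1, \ldots, \beta_N$ and denote the corresponding objects by~$J_i$, $A_i$, $y_i$, $U_i$ and~$Q_i$. Let~$\Omega_{k+1} := U_1 \cup \cdots \cup U_N$ and
\beq \label{Vnext}
V_{k+1} := V_Y + \sum_{i=1}^N Q_i + \sideset{}{'}\sum_{b>m,\; a \leq b} \big( t^{(k)}_a + 2^{-k-1} \big)\, W_{ab} \:,
\eeq
where the prime means that we omit the pairs with~$b \in \beta_i$ and~$a \in \{1, \ldots, m\} \cup \beta_i$ for some~$i$.

The only terms of~$Q_i$ which involve an index~$b > m_{k+1}$ are the terms~$M W_{ab}$ with~$a \in \beta_i$. Thus the terms of~\eqref{Vnext} involving such an index add up to the second sum in~\eqref{Vk} for~$k+1$. The remaining terms of the last two sums in~\eqref{Vnext} have finitely many charges, all in~$\Fh_{m_{k+1}}$. Appending them to~$Y$ gives~$Y_{k+1}$. By Proposition~\ref{prpwell}~(b) and~(c),
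\begin{align}
V_{k+1} + \L(.,z) &\geq V_k + 2^{-k-1}\, q_m && \text{on~$\F \setminus \Omega_{k+1}$} \:, \label{dominate} \\
V_{k+1} + \L(.,z) &= V_k && \text{on~$\F_m$} \:. \label{agree}
\end{align}
In particular, \eqref{invariant} holds for~$k+1$.

\subsection{Estimates for Almost Minimizers}
We keep all data fixed except~$N$. Until~$N$ is chosen, the symbols~$o$ and~$O$ refer to the limit~$N \to \infty$ and may depend on these data. The next lemma shows that a measure on~$\Omega_{k+1}$ of bounded defect can replace the charge~$z$.

\begin{Lemma} \label{lemmacloud}
Let~$C_*>0$. Uniformly in all finite measures~$\tau$ on~$\Omega_{k+1}$ with~$\dd(\tau) \leq C_*$,
\begin{align}
\L\tau(x) &\geq \L(x,z) - o(1)\, \|x\|^2 \qquad \text{for all~$x \in \Fh$} \:, \label{cloud1} \\
\sum_{i \neq j} \Sact \big( \tau|_{U_i}, \tau|_{U_j} \big) &\geq \L(z,z) - o(1) \:. \label{cloud2}
\end{align}
\end{Lemma}
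\begin{proof}
Restrict~$\tau$ to the points of~$U_i$ at distance at most~$\delta^{3/2}$ from~$y_i$. If the volume of this restriction exceeds~$\omega$, scale it down to~$\omega$. Call the result~$\bar{\tau}_i$, and let~$\bar{\tau} := \sum_i \bar{\tau}_i \leq \tau$. The Chebyshev and Cauchy-Schwarz inequalities give
\beq \label{cloudmass}
\delta^{-4} = \omega N \geq \bar{\tau}(\F) \geq \omega N - O\big(\sqrt{N}\big) - C_*\, \delta^{-3} = \big( 1-o(1) \big)\, \delta^{-4} \:.
\eeq
By Lemma~\ref{lemmalocal}~(a), every~$y \in \supp \bar{\tau}_i$ equals~$B_y \eta B_y^*$ with
\[ B_y = J_i \Theta + \delta D + R_y \:, \qquad \|R_y\| \leq C \delta^{3/2} \:. \]

Let~$x = X \eta X^*$ with~$\|x\|=1$ and~$\|X\| \leq C$. Since~$\sum_i \|X^* J_i\|^2 \leq C$, we have~$\|X^* J_i\| \leq \delta^{3/2}$ for all but~$O(\delta^{-3})$ indices~$i$. Thus~$\delta^{-1} X^* B_y = X^* D + O(\delta^{1/2})$ outside a set of $\bar{\tau}$-measure~$O(\delta^{-3})$. There, \eqref{Lambda} yields~$\L(x,y) = \delta^4\, (\L(x,z) + o(1))$. As~$\L \geq 0$, the estimate~\eqref{cloud1} follows from~\eqref{cloudmass}.

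For~$y \in \supp \bar{\tau}_i$ and~$y' \in \supp \bar{\tau}_j$ with~$i \neq j$,
\[ B_y^* B_{y'} = \delta^2 D^* D + \Theta J_i^* R_{y'} + R_y^* J_j \Theta + O\big(\delta^{5/2}\big) \:. \]
For fixed~$y'$ we have~$\sum_i \|J_i^* R_{y'}\|^2 \leq C \delta^3$. Hence~$\|J_i^* R_{y'}\| \leq \delta^{5/2}$ for all but~$O(\delta^{-2})$ indices~$i$. The same applies with~$y$ and~$y'$ exchanged. The exceptional pairs~$(y,y')$, together with those lying in the same well, therefore have product measure~$O(\delta^{-6})$. For all other pairs, $\L(y,y') = \delta^8\, (\L(z,z) + o(1))$. Using~\eqref{cloudmass} again, we obtain~\eqref{cloud2}.
\end{proof}

\begin{Prp} \label{prpstep}
One can fix~$N$ such that for every almost minimizer~$\sigma$ of~$\E_{k+1}$, the measures~$\tau := \sigma|_{\Omega_{k+1}}$ and~$\sigma' := \sigma - \tau$ satisfy
\begin{gather}
\big( \E_k(\sigma') - \E_k^* \big) + \dd(\tau) + 2^{-k} \int_\F q_m \: d\sigma' \leq 4^{-k} \:, \label{step1} \\
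\L\tau(x) \geq \L(x,z_{k+1}) - 2^{-k-1}\, \|x\|^2 \qquad \text{for all~$x \in \Fh$} \:. \label{step2}
\end{gather}
In particular, $\sigma'$ is an almost minimizer of~$\E_k$.
\end{Prp}
\begin{proof}
We first bound~$\E_{k+1}^*$ from above, using~$\tau^\circ := \omega \sum_i \delta_{y_i}$. Since~$P_m y_i P_m = \delta^2 z$ and~$\omega N \delta^4 = 1$, we have~$\L\tau^\circ = \L(.,z)$ on~$\Fh_m$. With~\eqref{agree}, this gives
\[ \E_{k+1}(\sigma^\circ + \tau^\circ) = \E_k(\sigma^\circ) + \E_{k+1}(\tau^\circ) \qquad \text{and} \qquad \int_\F V_Y \, d\tau^\circ = V_Y(z) \:. \]
The operator~$y_i$ annihilates all~$e_a$ with~$a \notin \{1, \ldots, m\} \cup \beta_i$. Hence the primed sum in~\eqref{Vnext} and all~$Q_j$ with~$j \neq i$ vanish at~$y_i$. Moreover, $A_i^* A_j = \delta^2 D^*D$, and so~$\L(y_i,y_j) = \delta^8 \L(z,z)$ for~$i \neq j$. From Proposition~\ref{prpwell}~(a) and~\eqref{sigma0} we conclude that
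\beq \label{upper}
\E_{k+1}^* \leq \E_k^* + 4^{-k-1} - N \omega^2 \lambda_0 + \Xi \:, \qquad \text{where~$\Xi := \L(z,z) + 2\, V_Y(z)$} \:.
\eeq

Now let~$\sigma$ be an almost minimizer of~$\E_{k+1}$. We have
\[ \E_{k+1}(\sigma) = \E_{k+1}(\tau) + \Sact(\sigma') + 2 \int_\F (V_{k+1} + \L\tau - 1)\: d\sigma' \:. \]
Since~$V_{k+1} \geq V_Y + Q_i$, Proposition~\ref{prpwell}~(a) yields~$\E_{k+1}(\tau) \geq -N \omega^2 \lambda_0 + \dd(\tau) + \Xi(\tau)$, where
\[ \Xi(\tau) := \sum_{i \neq j} \Sact \big( \tau|_{U_i}, \tau|_{U_j} \big) + 2 \sum_{z' \in Y} \L\tau(z') \geq 0 \:. \]
Combining this with~\eqref{dominate} and~\eqref{upper}, the terms~$N \omega^2 \lambda_0$ cancel, and we obtain
\beq \label{master}
\begin{split}
\big( \E_k(\sigma') &- \E_k^* \big) + \dd(\tau) + 2^{-k} \int_\F q_m \, d\sigma' \\
&\leq 2 \cdot 4^{-k-1} + \big( \Xi - \Xi(\tau) \big) + 2 \int_\F \big( \L(.,z) - \L\tau \big)\, d\sigma' \:.
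\end{split}
\eeq
We use this inequality twice. First, dropping~$\Xi(\tau)$ and~$\L\tau$ and applying Lemma~\ref{lemmacoercive}, we see that~$\dd(\tau)$ and~$\int \|x\|^2 d\sigma'$ are bounded by a constant~$C_*$ independent of~$N$ and~$\sigma$. Lemma~\ref{lemmacloud} then shows that the last two summands in~\eqref{master} are bounded above by~$o(1)$, uniformly in~$\sigma$. For large~$N$ this gives~\eqref{step1}, and~\eqref{cloud1} gives~\eqref{step2}.
\end{proof}

This choice of~$N$ completes the induction.

\subsection{Construction of the Minimizing Measure} \label{seclimit}
We first show that the external potentials disappear.

\begin{Lemma} \label{lemmavanish}
For all unit vectors~$u$, we have~$\sum_{k \geq 1} \la u | z_k u \ra^2 \leq C$. Moreover, $V_k(x) \leq C \|x\|^2$ for all~$k$, and~$V_k \to 0$ pointwise.
\end{Lemma}
\begin{proof}
Every entry ever appended to the list is either a charge of a well potential or one of the two charges of a term~$t\, W_{ab}$ with~$t \leq T+1+M$. Each charge of a well potential is appended at most once, and each pair~$(a,b)$ gives rise to at most one term of the second kind. As all blocks are disjoint, the first claim follows from Proposition~\ref{prpwell}~(c) and~\eqref{zbessel}. Since we always remove the first entry, the list~$Y_k$ is an initial segment of the sequence~$z_{k+1}, z_{k+2}, \ldots$ Thus
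\[ V_k \leq \sum_{j>k} \L(.,z_j) + (T+1+M)\, q_{m_k} \:. \]
By Lemma~\ref{lemmabessel}, both terms are tails of convergent series bounded by~$C\|x\|^2$.
\end{proof}

\begin{Prp} \label{prplimit}
There are finite measures~$\tau_k$ on~$\Omega_k$ with~$\dd(\tau_k) \leq 4^{1-k}$ such that~$\rho_k := \tau_1 + \cdots + \tau_k$ is an almost minimizer of~$\E_k$ for every~$k \geq 1$.
\end{Prp}
\begin{proof}
For every~$l \in \N$, let~$\sigma_l$ be an almost minimizer of~$\E_l$. For~$0 \leq k \leq l$, let~$\sigma_{l,k}$ be its restriction to the complement of~$\Omega_{k+1} \cup \cdots \cup \Omega_l$. For~$1 \leq k \leq l$, let~$\tau_{l,k} := \sigma_l|_{\Omega_k}$. Applying Proposition~\ref{prpstep} repeatedly, each~$\sigma_{l,k}$ is an almost minimizer of~$\E_k$. By~\eqref{invariant} and~\eqref{step2},
\[ V_l + \sum_{k=1}^l \L\tau_{l,k} \geq 1 \qquad \text{on~$\F \setminus (\Omega_1 \cup \cdots \cup \Omega_l)$} \:. \]
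Hence removing~$\sigma_{l,0}$ from~$\sigma_l$ does not increase~$\E_l$. We may therefore assume that~$\sigma_{l,0}=0$, so that~$\sigma_{l,k} = \tau_{l,1} + \cdots + \tau_{l,k}$. From~\eqref{step1} and~\eqref{qm} we get
\[ \dd(\tau_{l,k}) \leq 4^{1-k} \qquad \text{and} \qquad \int_\F \|x - P_{m_{j+1}} x P_{m_{j+1}}\|^2 \: d\tau_{l,k} \leq C\, 2^{-j} \quad \text{for~$k \leq j < l$} \:. \]

Fix~$k$. The measures~$\tau_{l,k}$ with~$l \geq k$ have uniformly bounded volume and live on the closed bounded set~$\Omega_k$. For given~$j$, the last estimate covers all but finitely many~$l$. Treating these by dominated convergence, we find that
\[ \lim_{m \to \infty} \: \sup_{l \geq k} \int_\F \|x - P_m x P_m\|^2 \: d\tau_{l,k} = 0 \:. \]
Given~$\varepsilon>0$, choose for every~$s \in \N$ an index~$m(s)$ for which this supremum is at most~$\varepsilon\, 8^{-s}$. The set of all~$x \in \Omega_k$ with~$\|x - P_{m(s)} x P_{m(s)}\| \leq 2^{-s}$ for all~$s$ is compact, and its complement has $\tau_{l,k}$-measure at most~$\varepsilon$. Thus the sequence is tight.

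By Prohorov's theorem and a diagonal argument, there is a subsequence along which~$\tau_{l,k}$ converges weakly to a measure~$\tau_k$ for every~$k$. The finitely many wells in~$\Omega_1 \cup \cdots \cup \Omega_k$ have positive mutual distance, and~$\L$ and~$V_k$ are bounded and continuous there. Hence the values of~$\dd$ and~$\E_k$ converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcfs}]
Let~$\rho := \sum_{k \geq 1} \tau_k$. Every well~$U$ in~$\Omega_k$ satisfies~$|\rho(U) - \omega| \leq C\, 2^{-k}$. Since the wells are uniformly separated, $\rho$ is locally finite and supported in their union. Its total volume is infinite, and~(c) follows from Lemma~\ref{lemmalocal}~(a).

Let~$u$ be a unit vector. With the notation of the step in which~$\Omega_k$ was introduced, every~$x \in U_i$ satisfies
\[ |\la u | x u \ra| \leq \|x - y_i\| + \delta^2\, |\la u | z_k u \ra| + C\, |J_i^* u| \:. \]
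Using that~$\rho(U_i) \leq C$ and~$N \delta^4 = 1/\omega$, we obtain
\[ \int_{\Omega_k} \la u | xu \ra^2 \: d\rho \leq C\, \Big( 4^{-k} + \la u | z_k u \ra^2 + \sum_{i=1}^N |J_i^* u|^2 \Big) \:. \]
By Lemma~\ref{lemmavanish} and the disjointness of the blocks, the sum over~$k$ is bounded uniformly in~$u$. Now Lemma~\ref{lemmabessel} gives~(b).

Let~$\nu$ be a finite measure of bounded support, let~$\alpha \leq \rho_j$ for some~$j$, and set~$\mu := \nu - \alpha$. For~$k \geq j$ we have~$\rho_k + \mu \in \M$, and Proposition~\ref{prplimit} yields
\[ -4^{-k} \leq \E_k(\rho_k + \mu) - \E_k(\rho_k) = \Sact(\mu) + 2 \int_\F (\L\rho_k + V_k - 1)\: d\mu \:. \]
By~(b), Lemma~\ref{lemmavanish} and dominated convergence, it follows that
\beq \label{final}
\Sact(\mu) + 2 \int_\F \ell \: d\mu \geq 0 \:, \qquad \text{where~$\ell = \L\rho - 1$} \:.
\eeq
As~$\supp \rho$ is bounded, \eqref{final} extends by dominated convergence to all finite~$\alpha \leq \rho$. Taking~$\mu = t \delta_x$ with~$t \searrow 0$ shows that~$\ell \geq 0$. Taking~$\mu = -t \rho_j$ shows that~$\int \ell \, d\rho_j \leq 0$. Thus~$\ell$ vanishes almost everywhere, and by continuity on~$\supp \rho$. This proves~\eqref{EL}. Since~$\int \ell \, d\alpha = 0$, the inequality~\eqref{final} is precisely~\eqref{strong} for measures~$\nu$ of bounded support. As noted in~\S\ref{secmin}, this suffices.
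\end{proof}

\subsection{The Trace and Boundedness Constraints} \label{secconstr}
We finally allow the variations to leave the set of operators of trace one. Let~$\Sact_0$ be the action of~$\L_0$. The differences of~$\Sact_0$ and~$\Tact$ are defined as in~\eqref{diff}.

\begin{Corollary} \label{corcfs}
Let~$\rho$ be the measure of Theorem~\ref{thmcfs}. Let~$\tilde{\rho}$ be as in~\eqref{variation}, where now~$\nu$ is a finite measure on~$\Fh$ with~$\int \|x\|^2\, d\nu < \infty$. If
\[ (\tilde{\rho} - \rho)(\Fh) = 0 \:, \qquad \int_\Fh \tr x \: d(\tilde{\rho} - \rho) = 0 \qquad \text{and} \qquad \Tact(\tilde{\rho}) - \Tact(\rho) \leq 0 \:, \]
then~$\Sact_0(\tilde{\rho}) - \Sact_0(\rho) \geq 0$.
\end{Corollary}
\begin{proof}
All integrals are finite by~\eqref{Lbounds} and Theorem~\ref{thmcfs}. We claim that
\beq \label{homog}
\Sact(\nu) + 2\, \Sact(\nu, \rho - \alpha) + \Sact(\alpha) \geq 2 \int_\Fh (\tr x)^2 \: d\nu \:.
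\eeq
If~$\tr x \neq 0$ for $\nu$-almost all~$x \neq 0$, this follows by homogeneity from~\eqref{strong}, applied to the push-forward of~$(\tr x)^2\, \nu$ under~$x \mapsto x/\tr x$. In general, we first push~$\nu$ forward under~$x \mapsto x + t x_+$, where~$x_+$ is the positive part of~$x$. For~$x \neq 0$, the trace of this operator vanishes for at most one~$t$. Hence the previous case applies for all but countably many~$t>0$, and~\eqref{homog} follows as~$t \searrow 0$ by dominated convergence and Lemma~\ref{lemmabessel}.

The first two constraints say that~$\alpha(\F) = \nu(\Fh) = \int \tr x \, d\nu$. Subtracting~$2 \Sact(\alpha, \rho) = 2 \alpha(\F)$ from~\eqref{homog}, we obtain
\[ \Sact(\tilde{\rho}) - \Sact(\rho) \geq 2 \int_\Fh (\tr x - 1)^2 \: d\nu \geq 0 \:. \]
Since~$\Sact = \Sact_0 + \kappa \Tact$, the claim follows.
\end{proof}

We close with the limits of these results. Theorem~\ref{thmwiener} needs continuity in each variable, and Theorem~\ref{thmcfs} needs~$\kappa>0$. The latter is a pure existence result: the measure depends on many choices, and we do not claim that its support approximates a Lorentzian spacetime.

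\end{document}
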